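\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bdelta}{\bm{\delta}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\title{Lattice paths and column operations:\\[2mm]
An elementary proof of coefficientwise Hankel-total positivity for the
$m$-Stieltjes--Rogers and $m$-Thron--Rogers polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\'etr\'eolle, Sokal and Zhu proved that the $m$-Stieltjes--Rogers and
$m$-Thron--Rogers polynomials are coefficientwise Hankel-totally positive,
jointly in all their indeterminates. We give a short proof that uses only
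the last-step recurrence for lattice paths and the fact that a determinant
is linear and alternating in its columns. The Hankel matrix is built from
the identity matrix by repeatedly overwriting a column with a nonnegative
combination of itself and its two neighbors. No nonintersecting paths,
planarity arguments, production matrices or Cauchy--Binet expansions are
needed, and the Thron weights are unrestricted. The method also proves the
companion theorems for the partial polynomials and the triangular arrays.
\end{abstract}

\noindent
{\bf Key Words:} $m$-Dyck path, $m$-Schr\"oder path, branched continued
fraction, Stieltjes--Rogers polynomials, Thron--Rogers polynomials,
total positivity, Hankel matrix.

\medskip\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
05A15 (Primary); 05A20, 15B05, 15B48, 30B70 (Secondary).

\section{Introduction}

By classical theorems of Stieltjes \cite{Stieltjes} and of Gantmakher and
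Krein \cite{GK}, the Taylor coefficients of a Stieltjes-type continued
fraction with nonnegative parameters form a Hankel matrix with no negative
minor. Flajolet \cite{Flajolet} identified these Taylor coefficients as
weighted sums over Dyck paths, and Sokal \cite{Sokal} observed that the
positivity holds coefficient by coefficient when the parameters are
indeterminates. P\'etr\'eolle, Sokal and Zhu \cite{PSZ} extended this to
branched continued fractions. For each $m\ge1$ they defined the
$m$-Stieltjes--Rogers polynomials $S_n^{(m)}(\balpha)$ and the more general
$m$-Thron--Rogers polynomials $T_n^{(m)}(\balpha,\bdelta)$. Their main
theorem states that every minor of the Hankel matrix
$\bigl(T^{(m)}_{i+j}(\balpha,\bdelta)\bigr)_{i,j\ge0}$ is a polynomial with
nonnegative coefficients.

Two proofs appear in \cite{PSZ}. The first applies the
Lindstr\"om--Gessel--Viennot lemma \cite{Lindstrom,GV} to a planar graph.
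To eliminate the signs in that lemma it appeals to a topological fact about
disjoint paths, which is stated without proof \cite[Lemma~9.18]{PSZ}.
The second contracts the paths to obtain a totally positive production
matrix, transfers the positivity to two output matrices by the
Cauchy--Binet formula, and writes the Hankel matrix as a product of them.
It requires $\delta_i=0$ whenever $m+1$ divides $i$, and it returns to the
Lindstr\"om--Gessel--Viennot lemma to accommodate the remaining $\delta_i$
\cite[Lemma~9.20]{PSZ}. The later treatments known to us use the same two
tools; see for instance \cite{PS,DDPS,Manas}.

Our aim is to prove the full theorem with neither tool. The idea is that
the recurrence for the paths can be carried out \emph{in place} on the
columns of a single matrix. If the columns are listed in the right order,
the three terms of the recurrence always stand next to one another.
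Replacing the middle one by their weighted sum cannot create a negative
minor. Starting from the identity matrix, we arrive at the Hankel matrix.

The ingredients have a long history. Operations on adjacent rows or
columns have been basic to total positivity since Whitney \cite{Whitney}
and Loewner \cite{Loewner}, and Lemma~\ref{lem.ops} below is standard.
The recurrence is the coefficient form of the Euler--Gauss recurrence of
\cite[Section~2.4]{PSZ}. Inductive proofs of total positivity from a
recurrence are found in \cite{Karlin,Zhu,CLW}, and they underlie the
production-matrix method. Arrays with related three-term recurrences were
treated by Brenti \cite[Theorem~4.3]{Brenti} using planar networks, and by
Cui and Zhu \cite{CZ} both algebraically and combinatorially. Our column
operations can themselves be viewed as an algebraic way of building a
planar network one vertex at a time. What we contribute is the order of
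operations that produces the Hankel matrix directly. No result from the
works just cited is assumed.

Section~\ref{sec.poly} defines the polynomials and proves the recurrence.
Section~\ref{sec.tp} states and proves the total-positivity theorems.
Section~\ref{sec.final} contains some remarks.

\section{The $\bm m$-Stieltjes--Rogers and $\bm m$-Thron--Rogers polynomials}
\label{sec.poly}

Throughout, $m\ge1$ is a fixed integer, which we omit from the notation,
and $\balpha=(\alpha_i)_{i\ge m}$ and $\bdelta=(\delta_i)_{i\ge m}$ are
indeterminates. The following definition agrees with
\cite[Sections~2 and~5]{PSZ}.

\begin{definition}
A \term{partial $\bm m$-Schr\"oder path} starts at $(0,0)$, stays in
$\Z\times\N$, and has steps of three kinds. When taken from height $i$,
a \emph{rise} $(1,1)$ has weight $1$, an \emph{$m$-fall} $(1,-m)$ has weight
$\alpha_i$, and an \emph{$m$-long step} $(2,-(m-1))$ has weight
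$\delta_{i+1}$. The weight of a path is the product of its step weights.
For $n,k\ge0$, let $T_{n|k}$ be the total weight of the paths that end at
$((m+1)n+k,\,k)$.
\end{definition}

It is convenient to extend the range of the indices by putting
\begin{equation}\label{eq.boundary}
  T_{n|k}=0 \quad (n<0,\ k\ge0), \qquad
  T_{0|-1}=1, \qquad T_{n|-1}=0 \quad (n\ne0).
\end{equation}
The \term{$\bm m$-Thron--Rogers polynomials} are $T_n=T_{n|0}$, and the
$T_{n|k}$ with $n,k\ge0$ are the \term{partial} ones. The \term{generalized}
ones are $T_{n,k}=T_{n-k|(m+1)k}$ for $n,k\ge0$; they count the paths ending
at $((m+1)n,(m+1)k)$. Setting $\bdelta=\bm0$ gives the corresponding
\term{$\bm m$-Stieltjes--Rogers polynomials} $S_n$, $S_{n|k}$ and $S_{n,k}$.

\begin{lemma}[Last-step recurrence]\label{lem.rec}
For all $n\in\Z$ and $k\ge0$,
\begin{equation}\label{eq.rec}
  T_{n|k}\;=\;T_{n|k-1}\,+\,\delta_{k+m}\,T_{n-1|k+m-1}
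                      \,+\,\alpha_{k+m}\,T_{n-1|k+m}\,.
\end{equation}
\end{lemma}

\begin{proof}
Both sides equal $0$ if $n<0$, and $1$ if $n=0$. If $n\ge1$, the three terms
count the paths whose last step is a rise, an $m$-long step and an $m$-fall,
respectively. (For $k=0$ the last step cannot be a rise, and $T_{n|-1}=0$.)
\end{proof}

\section{Total positivity}\label{sec.tp}

\subsection{Preliminaries on column operations}

Call a polynomial in $\Z[\balpha,\bdelta]$ \emph{nonnegative} if all its
coefficients are nonnegative. A matrix over this ring is
\term{totally positive} (TP) if all its minors are nonnegative, and a
sequence $(a_n)_{n\ge0}$ is \term{Hankel-totally positive} if
$(a_{i+j})_{i,j\ge0}$ is TP. We write a matrix as the list of its columns.

\begin{lemma}[Operations on adjacent columns]\label{lem.ops}
A TP matrix remains TP if we
\begin{itemize}
\item[(a)] delete a column, insert a zero column, or insert a copy of a
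  column next to the original;
\item[(b)] replace the middle one of three consecutive columns $x,y,z$ by
  $x+by+cz$, where $b$ and $c$ are nonnegative.
\end{itemize}
\end{lemma}

\begin{proof}
After (a), each minor is zero or a minor of the original matrix.
After (b), a minor that avoids the new column is unchanged. A minor that
uses it equals $D_x+bD_y+cD_z$, where $D_w$ is the same determinant with $w$
in place of the new column. Since $x$ and $z$ are adjacent to $y$, each
$D_w$ either has a repeated column or is a minor of the original matrix.
\end{proof}

\subsection{Statement of results}

The first statement is the main theorem of \cite{PSZ}, where it appears as
Theorems~9.8 and~9.9.

\begin{theorem}[Hankel-total positivity]\label{thm.main}
For every $m\ge1$, the sequences $(T_n)_{n\ge0}$ and $(S_n)_{n\ge0}$ are
Hankel-totally positive, coefficientwise in all the indeterminates.
\end{theorem}

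Its companions are \cite[Theorems~9.12 and 9.13]{PSZ} and
\cite[Theorems~9.10 and~9.11]{PSZ}, respectively:

\begin{theorem}[Partial polynomials]\label{thm.partial}
The sequence $(T_{n|\ell})_{n\ge0}$ is Hankel-totally positive for
$0\le\ell\le m-1$, and so is $(S_{n|\ell})_{n\ge0}$ for $0\le\ell\le m$.
\end{theorem}

\begin{theorem}[Generalized polynomials]\label{thm.triangle}
The lower-triangular matrices $(T_{n,k})_{n,k\ge0}$ and $(S_{n,k})_{n,k\ge0}$
are totally positive.
\end{theorem}

Setting $\bdelta=\bm0$ preserves nonnegativity, so each assertion about $T$
implies the same assertion about $S$. The additional case $\ell=m$ follows
from Theorem~\ref{thm.main}, as noted in \cite{PSZ}: indeed \eqref{eq.rec}
gives $S_{n+1}=\alpha_m S_{n|m}$, so an $r\times r$ minor of $(S_{i+j|m})$
becomes a minor of $(S_{i+j})$ on multiplication by the monomial
$\alpha_m^r$. It therefore remains to prove the assertions about $T$.

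\subsection{Proof for the Hankel matrices}\label{sec.proof}

Fix $N\ge0$. For $n\in\Z$ and $k\ge-1$, define the column vector
\[
  v_{n,k}\;=\;(T_{n|k},\,T_{n+1|k},\,\ldots,\,T_{n+N|k})^{\rm T},
\]
and let $e_0,\ldots,e_N$ be the columns of the identity matrix.
By \eqref{eq.boundary},
\begin{equation}\label{eq.vboundary}
  v_{-N-1,k}=0, \qquad
  v_{-j,-1}=e_j \quad(0\le j\le N), \qquad
  v_{n,-1}=0 \quad(n\ge1).
\end{equation}
By Lemma~\ref{lem.rec}, for $k\ge0$,
\begin{equation}\label{eq.vrec}
  v_{n,k}\;=\;v_{n,k-1}\,+\,\delta_{k+m}\,v_{n-1,k+m-1}
                      \,+\,\alpha_{k+m}\,v_{n-1,k+m}\,.
\end{equation}

\begin{lemma}[Sweep]\label{lem.sweep}
Let $n\in\Z$, and let $X$ be a finite list of columns. If
$(X,\,v_{n,-1},\,v_{n-1,m-1},\,v_{n-1,m},\,v_{n-1,m+1},\ldots)$ is TP,
then so is $(X,\,v_{n,0},\,v_{n,1},\ldots)$.
\end{lemma}

\begin{proof}
For $k=0,1,2,\ldots$ in turn, make the replacement
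\begin{equation}\label{eq.move}
\begin{split}
  &(\ldots,\,v_{n,k-1},\,\boxed{v_{n-1,k+m-1}}\,,\,v_{n-1,k+m},\ldots)\\
  &\qquad\qquad\longrightarrow\quad
   (\ldots,\,v_{n,k-1},\,\boxed{v_{n,k}}\,,\,v_{n-1,k+m},\ldots).
\end{split}
\end{equation}
By \eqref{eq.vrec} this is operation (b), so the matrix stays TP.
Every minor of $(X,v_{n,0},v_{n,1},\ldots)$ is present after finitely many
replacements.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.main} and \ref{thm.partial}]
Fix $0\le\ell\le m-1$; Theorem~\ref{thm.main} is the case $\ell=0$.
We sweep for $n=-N,-N+1,\ldots$ in turn. The sweeps with $n\le0$ use up the
identity matrix, and those with $n\ge1$ produce the Hankel matrix.

\emph{Step 1.} For $j=N+1,N,\ldots,0$, the matrix
\[
  A_j\;=\;(e_0,\ldots,e_{j-1},\;v_{-j,0},\,v_{-j,1},\ldots)
\]
is TP. Indeed, $A_{N+1}$ is the identity matrix followed by zero columns,
so all its minors are $0$ or $1$. If $A_{j+1}$ is TP, delete its columns
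$v_{-j-1,k}$ with $k<m-1$. Since $e_j=v_{-j,-1}$, Lemma~\ref{lem.sweep}
with $n=-j$ shows that $A_j$ is TP.

\emph{Step 2.} For $n=0,1,2,\ldots$, the matrix
\[
  B_n\;=\;(v_{0,\ell},\ldots,v_{n-1,\ell},\;v_{n,0},\,v_{n,1},\ldots)
\]
is TP. Indeed, $B_0=A_0$. If $n\ge1$ and $B_{n-1}$ is TP, then so is
\[
  (v_{0,\ell},\ldots,v_{n-1,\ell},\;0,\;v_{n-1,m-1},\,v_{n-1,m},\ldots),
\]
which arises from it by operations (a), the column $v_{n-1,\ell}$ being
copied if $\ell=m-1$. Since $0=v_{n,-1}$, Lemma~\ref{lem.sweep} shows that
$B_n$ is TP.

The first $N+1$ columns of $B_{N+1}$ form the matrix
$(T_{i+j|\ell})_{0\le i,j\le N}$, and $N$ was arbitrary.
\end{proof}

\subsection{Proof for the triangular arrays}

For the triangular arrays we repeat Step~1, but stop each sweep early.

\begin{proof}[Proof of Theorem~\ref{thm.triangle}]
Put $u_j=v_{-j,(m+1)j}$, so that the entry of $u_j$ in row $i$ is $T_{i,j}$.
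We show that
\[
  C_j\;=\;(e_0,\ldots,e_{j-1},\;v_{-j,0},\ldots,v_{-j,(m+1)j},\;
           u_{j+1},\ldots,u_{N+1})
\]
is TP for $j=N+1,N,\ldots,0$. The matrix $C_{N+1}$ is again the identity
followed by zero columns. Suppose that $C_{j+1}$ is TP, and write
$K=(m+1)j$. As $v_{-j-1,K+m+1}=u_{j+1}$, we have
\[
  C_{j+1}\;=\;(e_0,\ldots,e_{j-1},\;v_{-j,-1},\;
       v_{-j-1,0},\ldots,v_{-j-1,K+m},\;u_{j+1},\ldots,u_{N+1}).
\]
Delete the columns $v_{-j-1,k}$ with $k<m-1$, make the replacements
\eqref{eq.move} with $n=-j$ for $k=0,\ldots,K$, and then delete $v_{-j,-1}$
and $v_{-j-1,K+m}$. The result is $C_j$, which is TP by
Lemma~\ref{lem.ops}. Finally, $C_0=(u_0,\ldots,u_{N+1})$ contains
$(T_{i,j})_{0\le i,j\le N}$.
\end{proof}

\section{Some final remarks}\label{sec.final}

1. It is easy to see why no restriction on $\bdelta$ is needed. The
production-matrix proof in \cite{PSZ} cuts a path at the abscissas divisible
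by $m+1$, so it must forbid the $m$-long steps that jump over a cut. The
index $n$ in $T_{n|k}$ instead counts the steps that are not rises. Each
$m$-fall and each $m$-long step increases it by exactly one, and the two
enter \eqref{eq.rec} on an equal footing.

\medskip\noindent
2. In Step~2 we may keep all of $v_{n-1,0},\ldots,v_{n-1,m-1}$ rather than
just one of them: copy $v_{n-1,m-1}$, insert the zero column between the two
copies, and sweep. This shows that the $m$ Hankel matrices of
Theorem~\ref{thm.partial} are TP even when their columns are interlaced.
That is, the matrix with entry $T_{i+j|\ell}$ in row $i$ and column
$mj+\ell$ ($0\le\ell\le m-1$) is TP.

\medskip\noindent
3. The Lindstr\"om--Gessel--Viennot proof has the additional merit of
identifying each Hankel minor as a sum over families of disjoint paths;
see \cite[Proposition~9.19]{PSZ}, and Viennot \cite{Viennot} for Dyck paths.
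We have not rederived that interpretation, since the positivity theorems do
not require it.

\end{document}
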